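\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm i}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\on}{\operatorname}
\newcommand{\tr}{\on{tr}}
\newcommand{\diag}{\on{diag}}
\renewcommand{\Re}{\on{Re}}

\begin{document}

\title[Poisson statistics in the Gaudin model]
{Poisson statistics of Gaudin Hamiltonians and the Calogero-Moser space}
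\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Berry-Tabor law for generic Hamiltonians of the Gaudin model in
the regular representation of the symmetric group, in almost all of its
irreducible representations, and in spin chains of any fixed rank. The proof
uses a bound, uniform in the rank, on the distances between real points in a
fiber of the Calogero-Moser space.
\end{abstract}

\maketitle

\section{Introduction}
The Gaudin Hamiltonians $H_1,\dots,H_N$ are commuting operators on the $N$-th
tensor power of the vector representation of $\mathfrak{gl}_r$. They generate
the Bethe algebra of this space, see \cite{MTV2}. For $r=N$ the subspace of
weight $(1,\dots,1)$ is the regular representation of $S_N$. Mukhin, Tarasov
and Varchenko \cite{MTV1} identified its Bethe algebra with the algebra of
functions on the Calogero-Moser space. The joint spectrum is thus a fiber of a
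finite map. For distinct real parameters this fiber consists of $N!$ distinct
real points, see \cite{MTV2}.

These results describe the spectrum as a set, but not the way it is
distributed. Berry and Tabor \cite{BT} predicted that the levels of a generic
integrable Hamiltonian are spaced like a Poisson process, and this is now the
usual numerical test of integrability. For flat tori the prediction has been
proved at the level of pair correlations, see \cite{Sa}, \cite{EMM},
\cite{KMW}. For Gaudin Hamiltonians and related commuting families it is
supported by the computations in \cite{RDGR}, \cite{SSY}. We know of no
published proof for the Gaudin model.

In this paper we prove that, as $N\to\infty$, the eigenvalues of
$a_1H_1+\dots+a_NH_N$ have Poisson spacings of all orders for most choices of
the coefficients $a_i$, see Theorem \ref{main}. The parameters of the model
are deterministic and are subject only to polynomial bounds. All symmetries
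are resolved, so the law does not come from superposing the spectra of many
sectors. The theorem applies to the regular representation considered in
\cite{MTV1}, and to every irreducible representation of $S_N$ whose rows and
columns are at most $N/\log N$ long. For fixed $r$ it applies to every sector
of superpolynomial dimension.

The proof has two parts. The first is a quantitative form of the simplicity of
the spectrum, see Theorem \ref{gap}. Two points of a Calogero-Moser fiber
define a holomorphic matrix $T$ whose derivative has rank one. The function
$\log\det\Re T$ is superharmonic wherever it is defined. If the two points
are close, it is bounded on the whole plane, and Liouville's theorem makes the
points equal. The estimates come from the formula of \cite{MTV1} for the
universal Bethe polynomial, and the main one does not depend on $r$. For $r=2$
an inverse polynomial separation was observed numerically in \cite{LPSC}.

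The second part is a criterion for the values of a random linear form on a
finite set to have Poisson spacings, see Theorem \ref{crit}. Such statements
are known as the local random energy model conjecture \cite{BM}. The proofs in
\cite{BCMN}, \cite{BK} use estimates of overlaps in the model at hand. Our
criterion asks only that the ratio of the diameter to the minimal distance be
smaller than every power of the number of points. To obtain near orthogonality
we use Forster's isotropic position \cite{Fo}, as is done for
Sylvester-Gallai theorems in \cite{DH}.

Our result concerns generic members of the commuting family, and we prove
nothing about an individual Hamiltonian. For unbounded $r$ we do not treat
sectors dominated by diagrams with a very long row or column.

The theorems are stated in Section \ref{sec main}. Section \ref{sec CM}
collects what we need about the Calogero-Moser space. Theorem \ref{gap} is
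proved in Section \ref{sec gap} and Theorem \ref{crit} in Section
\ref{sec crit}. Section \ref{sec cor} contains corollaries and an example.

\section{Spectrum of the Gaudin model}\label{sec main}
\subsection{The Gaudin Hamiltonians}
Let $N\geq2$, $V=\C^r$ and $\La=\diag(\la_1,\dots,\la_r)$ with real $\la_a$.
Let $z_1,\dots,z_N$ be distinct real numbers. Denote by $\La_i$ the operator
$\La$ acting in the $i$-th factor of $V^{\otimes N}$, and by $s_{ij}$ the
transposition of two factors. The {\it Gaudin Hamiltonians}
\[
H_i=\La_i+\sum_{j\neq i}\frac{s_{ij}}{z_i-z_j},\qquad i=1,\dots,N,
\]
are self-adjoint and commute. We regard them also as elements of the algebra
$\mathcal A=\C[\La_1,\dots,\La_N]\rtimes S_N$.

Let $r_\mu$ be the multiplicity of an eigenvalue $\mu$ of $\La$. The group
$\prod_\mu GL_{r_\mu}$ commutes with $\mathcal A$. Choose partitions $\nu^\mu$
with at most $r_\mu$ parts and of total size $N$. The corresponding
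{\it sector} $\V\subset V^{\otimes N}$ is the space of highest weight vectors
of weight $(\nu^\mu)$ for this group. By the Schur-Weyl duality,
\begin{equation}\label{blocks}
\V=\bigoplus_{(I_\mu)}\ \bigotimes_\mu S^{\nu^\mu}.
\end{equation}
The sum is over the decompositions of $\{1,\dots,N\}$ into subsets $I_\mu$ of
sizes $|\nu^\mu|$. Here $S^{\nu^\mu}$ is the irreducible representation of the
group of permutations of $I_\mu$, and $\La_i$ acts as $\mu$ for $i\in I_\mu$.

For $\La=0$ the sectors are irreducible representations of $S_N$. If $r=N$,
the $\la_a$ are distinct and all $\nu^\mu=(1)$, then $\V$ is the regular
representation.

Set $M=\dim\V$, and let $\Sigma\subset\R^N$ be the joint spectrum of
$H_1,\dots,H_N$ in $\V$. Let $\V_\ell\subset\V$ be the sum of the
$S_N$-isotypic components whose diagrams have at most $\ell$ rows and at most
$\ell$ columns. Set $M_\ell=\dim\V_\ell$. Fix a number $B\geq N$ such that
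\begin{equation}\label{B}
|z_i|,\,|\la_a|\leq B,\qquad |z_i-z_j|\geq 1/B,\qquad|\la_a-\la_b|\geq1/B
\end{equation}
whenever $i\neq j$ and $\la_a\neq\la_b$. Note that $\|H_i\|\leq B^2$.

\begin{thm}\label{gap}
\begin{enumerate}
\item[(i)] The joint spectrum $\Sigma$ is simple.
\item[(ii)] There is an absolute constant $C$ such that, for every
$\ell\geq1$, at least $M_\ell$ points of $\Sigma$ lie at distance at least
$B^{-C\ell}$ from all other points of $\Sigma$.
\item[(iii)] Any two points of $\Sigma$ lie at distance at least $B^{-C(r)}$,
where $C(r)$ depends only on $r$.
\end{enumerate}
\end{thm}

Part (i) is known if the $\la_a$ are all distinct or all equal, see
Corollaries 3.3 and 3.4 in \cite{MTV2}.

\subsection{Level statistics}
Consider a sequence of random collections of levels $E_1\leq\dots\leq E_M$
with $M\to\infty$. Set $\delta_j=E_{j+1}-E_j$. We call the levels {\it
asymptotically Poisson} if, for every $k\geq2$, the empirical distribution of
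the vectors
\[
\frac{(\delta_j,\dots,\delta_{j+k-1})}{\delta_j+\dots+\delta_{j+k-1}},
\qquad j=1,\dots,M-k,
\]
converges weakly, in probability, to the uniform distribution on the simplex.
This is the law obtained from independent exponential spacings. For $k=2$ it
says that the histogram of $\delta_{j+1}/\delta_j$ tends to $(1+t)^{-2}$.
Letting $k$ grow slowly, one finds that the spacings, measured in units of
their local mean, have the limiting density $e^{-t}$. The property is not
affected by adding or deleting $o(M)$ levels.

\begin{thm}\label{crit}
Consider a sequence of sets $\X\subset\R^n$ of cardinality $M\to\infty$, with
arbitrary $n$, such that
\[
M^{-o(1)}\leq|x-y|\leq M^{o(1)}\qquad\text{for distinct }x,y\in\X .
\]
Let $\kappa>0$ be fixed, and let $c_x$ be real numbers with
$|c_x|\leq M^{1-\kappa}$. If $a\in\R^n$ is a standard Gaussian vector, then
the levels $c_x+\langle a,x\rangle$, $x\in\X$, are asymptotically Poisson.
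\end{thm}

The set $\{1,\dots,m\}^n$ with fixed $n$ just misses the hypothesis. It
describes the harmonic oscillator, which is an exception to the Poisson law,
see \cite{BT}, \cite{Ma}.

\subsection{The Berry-Tabor law}
\begin{thm}\label{main}
Consider a sequence of sectors with $N\to\infty$ and $B=N^{O(1)}$. Assume one
of the following conditions:
\begin{enumerate}
\item[(a)] $r$ is arbitrary and $M_\ell/M\to1$ for
$\ell=\lfloor N/\log N\rfloor$;
\item[(b)] $r$ is bounded and $\log M/\log N\to\infty$.
\end{enumerate}
Let $H_0$ be a self-adjoint element of the Bethe algebra of $\V$ with
$\|H_0\|\leq M^{1-\kappa}$ for a fixed $\kappa>0$, for example $H_0=0$. Let
$a_1,\dots,a_N$ be independent standard Gaussian variables. Then the
eigenvalues of $H_0+\sum_ia_iH_i$ in $\V$ are asymptotically Poisson.
\end{thm}
\begin{proof}
In case (a), the hook formula gives
$M\geq N!/(2\ell)^N\geq(\log N/2e)^N$. Hence $B^{C\ell}=e^{O(N)}=M^{o(1)}$.
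Apply Theorem \ref{crit} to the $(1-o(1))M$ points given by part (ii) of
Theorem \ref{gap}, taking for $c_x$ the eigenvalues of $H_0$. In case (b) we
have $B^{C(r)}=M^{o(1)}$, and we apply Theorem \ref{crit} to all of $\Sigma$.
\end{proof}

\section{The Calogero-Moser space}\label{sec CM}
\subsection{The $\Psi$-function}
Let $h\in\Sigma$. Set $Z=\diag(z_1,\dots,z_N)$, and let $L$ be the matrix with
$L_{ii}=h_i$ and $L_{ij}=1/(z_i-z_j)$ for $i\neq j$. Let $\one$ be the column
of ones and $J=\one\one^t$. Then $[Z,L]+1=J$, so $(Z,L)$ is a point of the
Calogero-Moser space \cite{Wi}. The resolvent $R=(v-L)^{-1}$ satisfies
\begin{equation}\label{RJR}
RJR=R^2+[Z,R],\qquad
\pa_v\bigl(e^{-vZ}Re^{vZ}\bigr)=-e^{-vZ}RJRe^{vZ}.
\end{equation}
Define
\[
\Psi(u,v)=1-\one^tR\,(u-Z)^{-1}\one,\qquad
\Psi^*(u,v)=1+\one^t(u-Z)^{-1}R\,\one .
\]
Since $(v-L)(u-Z)-1=(u-Z)(v-L)-J$, the first function is Wilson's
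$\Psi$-function $\det(1-(v-L)^{-1}(u-Z)^{-1})$.

For $I\subset\{1,\dots,N\}$, let $\mathsf S_I=\sum\sigma$ and
$\mathsf A_I=\sum(-1)^\sigma\sigma$, the sums being over the permutations of
$I$. Set
\begin{align*}
\hat\Psi&=\sum_I(-1)^{|I|}\mathsf A_I
\prod_{i\in I}\frac1{(u-z_i)(v-\La_i)},\\
\hat\Psi^*&=\sum_I\mathsf S_I\prod_{i\in I}\frac1{(u-z_i)(v-\La_i)}.
\end{align*}

\begin{lem}\label{eigen}
On a joint eigenvector with eigenvalue $h$, the operators $\hat\Psi$ and
$\hat\Psi^*$ act as $\Psi$ and $\Psi^*$.
\end{lem}
\begin{proof}
Take $r=N$ and the subspace of weight $(1,\dots,1)$. Lemma 2.8 in \cite{MTV1}
says that the universal Bethe polynomial acts there as
$\hat\Psi\prod_i(u-z_i)(v-\la_i)$. Theorem 3.2 in \cite{MTV2} says that it
acts as $\Psi|_{h_i=H_i}\prod_i(u-z_i)(v-\la_i)$. As $\La$ varies, these
modules form a faithful family of $\mathcal A$-modules. So
$\hat\Psi=\Psi|_{h_i=H_i}$ is an identity of series in $u^{-1},v^{-1}$ over
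$\mathcal A$, and it holds in every sector.

The automorphism $\La_i\mapsto-\La_i$, $s_{ij}\mapsto-s_{ij}$ sends $H_i$ to
$-H_i$, and hence $L$ to $-L^t$. Applying it and replacing $v$ by $-v$ gives
the second identity.
\end{proof}

Set $q(v)=\prod_{a=1}^r(v-\la_a)$ and $w(u)=\prod_{i=1}^N(u-z_i)$.

\begin{lem}\label{poles}
\begin{enumerate}
\item[(i)] Every pole of $R$ is an eigenvalue of some $\La_i$ in $\V$.
\item[(ii)] The function $q(v)\Psi(u,v)$ is a polynomial in $v$.
\item[(iii)] Let $\mu$ be an eigenvalue of $\La$. The expansion of $\Psi$ at
$u=\infty$, $v=\mu$ contains only monomials $u^{-j}(v-\mu)^k$ with
$j+k\geq0$. The coefficients with $j+k=0$ are the same for all $h\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
The entries of $-\one^tR$ and $R\one$ are the residues of $\Psi$ and $\Psi^*$
at $u=z_i$. So (i) follows from Lemma \ref{eigen} and the second formula in
\eqref{RJR}. On the image of $\mathsf A_I$, the product
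$\prod_{i\in I}(v-\La_i)^{-1}$ acts by an exterior power of $(v-\La)^{-1}$.
This gives (ii).

The first claim of (iii) is visible in $\hat\Psi$. On a summand of
\eqref{blocks}, the terms with $j+k=0$ add up to
$\sum_{I\subset I_\mu}\mathsf A_I\,(-u(v-\mu))^{-|I|}$. This element is
central, so it acts by a scalar depending only on $\nu^\mu$.
\end{proof}

\subsection{A Liouville lemma}
We write $\Re T$ for the entrywise real part of a matrix $T$.

\begin{lem}\label{liouville}
Let $T$ be a square matrix and $\alpha,\beta$ be columns, all holomorphic
outside a finite subset of $\C$, with $T'=\alpha\beta^t$. If
$\det\Re T\geq1/2$ everywhere, then $\beta^t(\Re T)^{-1}\bar\alpha=0$
identically.
\end{lem}
\begin{proof}
We have $\pa\Re T=\alpha\beta^t/2$ and
$\bar\pa\Re T=\bar\alpha\bar\beta^t/2$. Therefore
\[
\pa\bar\pa\log\det\Re T=-\tfrac14\,
\bigl|\beta^t(\Re T)^{-1}\bar\alpha\bigr|^2 .
\]
A superharmonic function that is bounded below extends across isolated points.
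On the whole plane such a function is constant.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{sec gap}
The letter $C$ denotes constants that may change from line to line. They are
absolute in Sections \ref{sec res} and \ref{sec dual}, and depend on $r$ in
Sections \ref{sec cauchy}--\ref{sec end}. Given two points
$h,\tilde h\in\Sigma$, we put a tilde on objects attached to $\tilde h$. We set
$d=\tilde L-L=\diag(\tilde h-h)$.

\subsection{The resolvent}\label{sec res}
In this subsection and the next one, $\mu$ runs over the eigenvalues of the
$\La_i$ in $\V$. There are at most $N$ of them. Set $\ve=1/(3B)$, and let
$\on{dist}(v)$ be the distance from $v$ to the nearest $\mu$.

\begin{lem}\label{resolvent}
For at least $M_\ell$ points of $\Sigma$, counted with multiplicity, we have
$\|R(v)\|\leq B^{C\ell}$ whenever $\on{dist}(v)\geq\ve$.
\end{lem}
\begin{proof}
Let $X_i^-(v)$ and $X_i^+(v)$ be the residues of $\hat\Psi$ and $\hat\Psi^*$
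at $u=z_i$. Let $\Gamma$ be the union of the circles $|v-\mu|=\ve/2$.

The elements $\mathsf A_I$ and $\mathsf S_I$ commute with
$\prod_{i\in I}(v-\La_i)^{-1}$, and they annihilate $\V_\ell$ if $|I|>\ell$.
The terms with $|I|\leq\ell$ involve at most $(\ell+1)N^\ell$ pairs
$(I,\sigma)$. So \eqref{B} gives
\[
\sum_{i,\pm}\int_\Gamma\|X_i^\pm(v)\xi\|^2\,|dv|\leq B^{C\ell}\|\xi\|^2,
\qquad\xi\in\V_\ell .
\]
By Lemma \ref{eigen}, the quadratic form on the left is diagonal in an
orthonormal eigenbasis of $\V$. Its diagonal entries are
$\int_\Gamma(\|\one^tR\|^2+\|R\one\|^2)\,|dv|$. By the min-max principle, at
least $M_\ell$ of them are at most $B^{C\ell}$.

For such a point of $\Sigma$, Cauchy's formula bounds $\|\one^tR\|$ and
$\|R\one\|$ by $B^{C\ell}/\on{dist}(v)$ when $\on{dist}(v)\geq\ve$. Integrate
\eqref{RJR} along the vertical ray that starts at $v$ and leads away from the
real axis. Since $e^{\I tZ}$ is unitary, we get
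$\|R(v)\|\leq B^{C\ell}\int_0^\infty(\ve^2+t^2)^{-1}dt$.
\end{proof}

\subsection{Proof of parts (i) and (ii)}\label{sec dual}
Set $Y=(v-L)e^{vZ}$ and
\begin{equation}\label{T}
T=\tilde Y^{-1}Y=1+e^{-vZ}\tilde Re^{vZ}d .
\end{equation}
By \eqref{RJR}, we have $T'=\alpha\beta^t$ with
$\alpha=-e^{-vZ}\tilde R\one$ and $\beta^t=\one^t\tilde Re^{vZ}d$. The matrix
$T$ may have poles at the points $\mu$. The next lemma shows that they cancel
in $D=\det\Re T$.

\begin{lem}\label{cancel}
For $|\zeta|=1$, the function
$D_\zeta(s)=\det\frac12\bigl(T(\mu+s\zeta)+T(\mu+s\bar\zeta)\bigr)$ is
holomorphic in the disc $|s|\leq\ve$.
\end{lem}
\begin{proof}
Only the point $s=0$ needs attention. Set $w_i(u)=w(u)/(u-z_i)$ and
\[
f_j(v)=\Bigl(v-h_j-\sum_{k\neq j}\frac1{z_j-z_k}\Bigr)
\frac{e^{vz_j}}{w'(z_j)} .
\]
Then $Y_{ij}=w_i(\pa_v)f_j$ and $w(\pa_v)f_j=e^{vz_j}$. The first equality
shows that $T=\tilde\Phi^{-1}\Phi$, where $\Phi=(f_j^{(k)})_{k,j}$ is the
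Wronski matrix. Since $\one^tRY=\one^te^{vZ}$, the functions $f_j$ form a
basis of the kernel of the operator
\[
w(\pa_v)-\sum_i(\one^tR)_i\,w_i(\pa_v),
\]
whose symbol is $w(u)\Psi(u,v)$.

By part (iii) of Lemma \ref{poles}, this operator has a regular singularity at
$\mu$, and its exponents $m_1,\dots,m_N$ do not depend on $h$. The solutions
are entire, so the exponents are their distinct orders of vanishing at $\mu$.
Set $\mathsf m=\diag(m_1,\dots,m_N)$ and $\mathsf n=\diag(0,1,\dots,N-1)$.
Then $\Phi(\mu+s)=s^{-\mathsf n}G(s)s^{\mathsf m}Q$, where $G$ is holomorphic
and invertible at $0$, and $Q$ is constant and invertible.

Hence $T(\mu+s)=\tilde Q^{-1}s^{-\mathsf m}U(s)s^{\mathsf m}Q$ with $U$
holomorphic at $0$. In the sum $T(\mu+s\zeta)+T(\mu+s\bar\zeta)$ the factors
$s^{\pm\mathsf m}$ can be taken outside, and they cancel in the determinant.
\end{proof}

Let $\tilde h$ be one of the points of Lemma \ref{resolvent}. Suppose that
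$\|d\|\leq B^{-C_0\ell}$, where $C_0$ is a large absolute constant. We claim
that $d=0$.

Conjugation by a real diagonal matrix commutes with $\Re$. So, with
$y=\on{Im}v$, formula \eqref{T} gives
\[
D(v)=\det\bigl(1+\Re(e^{-\I yZ}\tilde Re^{\I yZ})\,d\bigr).
\]
Thus $|D-1|\leq1/2$ when $\on{dist}(v)\geq\ve$. On the circle $|s|=\ve$,
conjugate by $e^{\mu Z}$ and use $\ve\|Z\|\leq1/3$. This gives
$|D_\zeta(s)-1|\leq1/2$ on the circle. By Lemma \ref{cancel} and the maximum
principle, the same bound holds in the disc. For real $s$ we have
$D_\zeta(s)=D(\mu+s\zeta)$. Therefore $D\geq1/2$ everywhere.

Lemma \ref{liouville} now applies. For $v=\I y$ and $y\to\infty$ it gives
\[
0=-y^2\beta^t(\Re T)^{-1}\bar\alpha=\sum_id_{ii}\,e^{2\I yz_i}+O(1/y).
\]
A trigonometric sum that tends to zero vanishes. So $d=0$, as claimed.

It remains to prove (i), which then also completes (ii). Replace $\La$ by
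$t\La$ with $t\geq1$. By the claim with $\ell=N$, the distances between
different points of $\Sigma$ are bounded below, locally uniformly in $t$. So
the set of $t$ for which the spectrum is simple is both open and closed.

As $t\to\infty$, the spectrum splits into clusters labeled by the summands of
\eqref{blocks}. By first order perturbation theory, a recentered cluster tends
to the product of the joint spectra of the models with $\La=0$ in the spaces
$S^{\nu^\mu}$. These are simple by Corollary 3.4 in \cite{MTV2}. Hence the
spectrum is simple for large $t$, and so for $t=1$. \qed

\subsection{The Cauchy function}\label{sec cauchy}
For part (iii) we exchange the roles of $u$ and $v$. We may assume $r\geq2$.
From now on $\mu$ runs over all eigenvalues of $\La$. Write
\[
q(v)\Psi(u,v)=v^r+\sum_{k=1}^rb_k(u)v^{r-k},\qquad
\D=\pa_u^r+\sum_{k=1}^rb_k(u)\pa_u^{r-k}.
\]
The row $q(v)\one^tR$ is a polynomial in $v$, so it equals
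$\one^t(q(v)-q(L))R$. It follows that $b_k(u)=q_k+\sum_ib_{ki}/(u-z_i)$,
where the $q_k$ are the coefficients of $q$, and
\begin{equation}\label{coef}
\begin{gathered}
|b_{ki}|\leq B^C,\qquad|\tilde b_{ki}-b_{ki}|\leq B^C\|d\|,\\
b_1=\tilde b_1=-\tr\La-\frac{w'}w,\qquad
\tilde b_2-b_2=-\sum_i\frac{d_{ii}}{u-z_i}.
\end{gathered}
\end{equation}
Integrating over a large circle, define
\[
K(u,u')=\frac1{2\pi\I}\oint e^{(u-u')v}\,\Psi^*(u',v)\,\frac{dv}{q(v)}.
\]

\begin{lem}\label{cauchy}
We have $\D K=0$ and $K=(u-u')^{r-1}/(r-1)!+O((u-u')^r)$. Moreover,
\[
|K(u,u')|\leq|u-u'|^{r-1}e^{B|\Re(u-u')|}
\prod_i\max\Bigl(1,\frac{|u-z_i|}{|u'-z_i|}\Bigr).
\]
\end{lem}
\begin{proof}
The first formula in \eqref{RJR} gives
\[
\Psi(u,v)\Psi^*(u',v)=1+(\pa_v+u-u')\,\one^t(u'-Z)^{-1}R\,(u-Z)^{-1}\one .
\]
So the integrand of $\D K$ is a derivative in $v$ plus an entire function, and
$\D K=0$. The leading term of $K$ comes from the expansion at $v=\infty$.

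For $\Re v>B$, Wick's formula gives
\[
\frac{\hat\Psi^*(u',v)}{q(v)}=\pi^{-r}\int_{\C^r}e^{-\xi^\dagger(v-\La)\xi}\,
\bigotimes_i\Bigl(1+\frac{\xi\xi^\dagger}{u'-z_i}\Bigr)\,d\xi .
\]
Write $\xi\xi^\dagger=t\Pi$, where $\Pi$ is an orthogonal projection of rank
one. The right side becomes the Laplace transform in $t$ of
\[
\frac{t^{r-1}}{(r-1)!}\int e^{t\tr\La\Pi}\,
\bigotimes_i\Bigl(1+\frac{t\,\Pi}{u'-z_i}\Bigr)\,d\Pi ,
\]
where $d\Pi$ is the invariant probability measure. Thus $K(u,u')$ is an
eigenvalue of this operator at $t=u-u'$. The $i$-th tensor factor is normal,
with eigenvalues $1$ and $(u-z_i)/(u'-z_i)$. The bound follows.
\end{proof}

\begin{rem}
The last operator is a generating function of the higher Gaudin Hamiltonians
of \cite{ALTZ}, \cite{KMT} for one-row diagrams. Evaluating at $u'=\bar u$ is
suggested by the nets of \cite{EG} and the Hecke eigenvalues of \cite{EFK}.
\end{rem}

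The derivatives $\pa_{u'}^kK$, $0\leq k<r$, form a basis of $\ker\D$. Let
$\Phi(u)$ be the Wronski matrix of any basis, and set
$\M(u)=\Phi(u)\Phi(\bar u)^{-1}$. Let $y=\on{Im}u$, and now let
$\mathsf n=\diag(0,\dots,r-1)$.

\begin{lem}\label{transport}
If $A\geq1$ and $0<y\leq A$, then
$\|y^{\mathsf n}\M^{\pm1}y^{-\mathsf n}\|\leq(AB)^C$.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the matrix with entries $y^{j+k-r+1}\pa_1^j\pa_2^kK$,
$0\leq j,k<r$, where $\pa_1,\pa_2$ act on the two arguments of $K$. Then
$y^{\mathsf n}\M y^{-\mathsf n}
=\mathcal K(u,\bar u)\mathcal K(\bar u,\bar u)^{-1}$.

By Lemma \ref{cauchy}, we have $|K|\leq Cy^{r-1}$ on the bidiscs of radius
$y/(2AB)$ about $(u,\bar u)$ and $(\bar u,\bar u)$. Cauchy's estimates bound
both matrices $\mathcal K$ by $(AB)^C$. The second one is anti-triangular with
determinant $\pm1$. Finally, $\M^{-1}=\overline{\M}$, since $\D$ has real
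coefficients.
\end{proof}

\subsection{Behavior at infinity}
By the formula for $K$, the space $\ker\D$ has a basis of functions
$e^{\mu u}p(u)$, where $p$ is a polynomial of degree less than $N+r$. By Lemma
\ref{poles} and \eqref{coef}, for $0\leq m<N+r$ we have
\[
\D(e^{\mu u}u^m)=e^{\mu u}\sum_{l\geq0}I_{\mu,l}(m)\,u^{m-r_\mu-l},\qquad
|I_{\mu,l}(m)|\leq B^{C+l}.
\]
The polynomial $I_{\mu,0}$ does not depend on $h$. It has degree $r_\mu$ and
leading coefficient $\prod_{\la_a\neq\mu}(\mu-\la_a)$.

The degree of $p$ must be a root of $I_{\mu,0}$. Since $\sum r_\mu=r$, all
these roots are simple and integral, and all of them occur as degrees. So
$\ker\D$ has a real basis
\[
f_j=e^{\mu_ju}u^{m_j}\Bigl(1+\sum_{n=1}^{m_j}c_{jn}u^{-n}\Bigr),
\qquad j=1,\dots,r,
\]
with distinct pairs $(\mu_j,m_j)$ independent of $h$. We choose it so that
$f_j$ has no term $e^{\mu_ku}u^{m_k}$ with $k\neq j$. At integers that are not
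roots we have $|I_{\mu,0}|\geq B^{-C}$. The recursion for the coefficients
therefore gives $|c_{jn}|\leq B^{Cn}$.

Let $\Phi$ be the Wronski matrix of this basis. Recall that the polynomial
factor of a Wronskian of functions $e^{\mu u}p(u)$ has degree at most
\begin{equation}\label{degree}
\sum\deg p-\sum_\mu\binom{n_\mu}2,
\end{equation}
where $n_\mu$ is the number of functions with exponent $\mu$. If the pairs
$(\mu,\deg p)$ are distinct and the $p$ are monic, then equality holds. In that
case the leading coefficient is a product of differences of exponents and of
degrees. Together with the formula for $b_1$, this gives
\[
\det\Phi=\det\tilde\Phi=c\,w(u)e^{u\tr\La},\qquad|c|\geq B^{-C},\qquad
N=\sum_jm_j-\sum_\mu\binom{r_\mu}2 .
\]
From now on, set $T=\tilde\Phi^{-1}\Phi$ and $D=\det\Re T$.

\begin{lem}\label{infinity}
There is a number $A=B^C$ such that $D(u)\geq1/2$ for $|u|\geq A$.
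\end{lem}
\begin{proof}
Set $\Theta=\diag(e^{\mu_ju}u^{m_j-r_{\mu_j}})$ and
$U=\Theta(T-1)\Theta^{-1}$. By Cramer's rule, $(T-1)_{kj}\det\tilde\Phi$ is
the Wronskian of $\tilde f_1,\dots,\tilde f_r$ with $\tilde f_k$ replaced by
$f_j-\tilde f_j$. So $U$ is rational, with poles only at $0$ and the $z_i$.
By \eqref{degree}, it vanishes at infinity.

On a circle $|u|=B^{C_1}$ with $C_1$ large, we have $|w(u)|\geq|u|^N/2$. On
this circle the derivatives of $f_j$ and $\tilde f_j$ of order less than $r$
are bounded by $B^C|e^{\mu_ju}u^{m_j}|$. Hence $\|U\|\leq B^C$ there. By the
Schwarz lemma, $\|U\|\leq B^C/|u|$ outside the circle.

Write $\Theta$ as the product of a positive diagonal matrix and a unitary
diagonal matrix $\theta$. Then $D=\det(1+\Re(\theta^{-1}U\theta))$, and the
lemma follows.
\end{proof}

\subsection{Proof of part (iii)}\label{sec end}
Let $\epsilon$ be the last coordinate vector, and set
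$\gamma^t=(\tilde b_r-b_r,\dots,\tilde b_1-b_1)$. Then
\[
T'=\tilde\Phi^{-1}\epsilon\gamma^t\Phi,\qquad
2\Re T=\tilde\Phi^{-1}(1+\tilde\M\M^{-1})\Phi .
\]
Hence
\[
\pa D=2^{-r}\tr\bigl(\on{adj}(1+\tilde\M\M^{-1})\,\epsilon\gamma^t\bigr).
\]
The nonzero entries of $y^{\mathsf n}\epsilon\gamma^ty^{-\mathsf n}$ are
$(\tilde b_k-b_k)y^{k-1}$ with $k\geq2$. By \eqref{coef} they are bounded by
$B^C\|d\|$ for $0<y\leq A$. So Lemma \ref{transport} gives
$|\pa D|\leq B^C\|d\|$ in this strip.

The function $D$ is real, satisfies $D(\bar u)=D(u)$, and equals $1$ on
$\R\setminus\{z_1,\dots,z_N\}$. Suppose that $\|d\|\leq B^{-C(r)}$ with $C(r)$
large. Then $D\geq1/2$ for $|u|\leq A$, and so everywhere by Lemma
\ref{infinity}. Lemma \ref{liouville} gives
\[
\gamma^t(\M^{-1}+\tilde\M^{-1})^{-1}\epsilon=0 .
\]
Let $u=x+\I y$, where $x\neq z_1,\dots,z_N$ is fixed and $y\to0$. By Taylor's
formula, both $y^{\mathsf n}\M y^{-\mathsf n}$ and
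$y^{\mathsf n}\tilde\M y^{-\mathsf n}$ tend to $e^{2\I\mathcal N}$, where
$\mathcal N$ is the upper shift matrix. So the left side equals
$\I y\,(\tilde b_2-b_2)(x)+o(y)$. Thus $\tilde b_2=b_2$, and $d=0$ by
\eqref{coef}. \qed

\section{Proof of Theorem \ref{crit}}\label{sec crit}
\subsection{A reduction}
We prove the following special case.

\begin{prop}\label{core}
Let $\X\subset\{1\}\times\R^{n-1}$ have $M$ points, with $|x|\leq\Delta$,
$|c_x|\leq\Delta$ and $|x-y|\geq1$ for $x\neq y$. Assume that
$\Delta\to\infty$ and $\omega=\log M/\log\Delta\to\infty$. Then the levels
$E_x=c_x+\langle a,x\rangle$ are asymptotically Poisson.
\end{prop}

To deduce Theorem \ref{crit}, translate and rescale so that $0\in\X$ and all
distances lie in $[1,\Delta]$, where $\Delta=M^{o(1)}\to\infty$. Cut $\R$ into
intervals of length $\Delta^3$ so that at most $2M/\Delta$ of the $c_x$ lie
within $\Delta^2$ of an endpoint. This is possible by averaging over shifts.
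Group the points $x$ into blocks according to the interval containing $c_x$.

With probability tending to one, all but $o(M)$ levels lie in the interval of
their own block. There are at most $M^{1-\kappa/2}$ blocks, so the blocks with
fewer than $M^{\kappa/3}$ points contain $o(M)$ points in total. Proposition
\ref{core}, with $\Delta^3$ for $\Delta$, applies to each remaining block,
since replacing $x$ by $(1,x)$ only shifts all levels by a common amount. The
convergence is uniform over the blocks, because it holds for every sequence of
blocks. Averaging over the blocks gives the theorem.

From now on we are in the setting of Proposition \ref{core}. We shall use two
elementary facts. First, $|x\wedge y|\geq1$ for distinct $x,y\in\X$. Second,
\begin{equation}\label{packing}
\#\{x\in\X\mid\on{dist}(x,U)<1/4\}\leq(5\Delta)^{\dim U}
\end{equation}
for every subspace $U$. Indeed, the projections of these points to $U$ are
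$1/2$-separated.

\subsection{Isotropic position}
The next lemma is a version of Forster's theorem \cite{Fo} with a bound on the
distortion.

\begin{lem}\label{forster}
Let $m\geq1$, and let $\sigma$ be a probability measure on $\X$ whose atoms
are at most $(5\Delta)^{-m}/(2m)$. There is a symmetric matrix $0<P\leq1$ with
$\det P\geq(4\Delta)^{-4m^2}$ such that the unit vectors
$\theta_x=P^{1/2}x/|P^{1/2}x|$ satisfy
\[
\iint\langle\theta_x,\theta_y\rangle^2\,d\sigma(x)\,d\sigma(y)\leq1/m .
\]
\end{lem}
\begin{proof}
By \eqref{packing} we have $n>m$. For $0<P\leq1$ set
\[
F(P)=m\int\log\frac{\langle Px,x\rangle}{|x|^2}\,d\sigma-\log\det P .
\]
Let $p_1\leq\dots\leq p_n$ be the eigenvalues of $P$, and let $U$ be spanned
by the first $m$ eigenvectors. The ratio under the logarithm is always at
least $p_1$. By \eqref{packing}, it is at least $p_{m+1}(4\Delta)^{-2}$
outside a set of measure at most $1/(2m)$. Also
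$\det P\leq p_1p_{m+1}^m$. Hence
\[
F(P)\geq-2m\log(4\Delta)-\tfrac12\log p_1 .
\]
So $F$ attains its minimum. At the minimum $F(P)\leq F(1)=0$, which gives
$p_1\geq(4\Delta)^{-4m}$ and $\det P\geq p_1^m$.

For a unit vector $\xi$, vary $P$ along $P^{1/2}(1-t\xi\xi^t)P^{1/2}$ with
$t\geq0$. Minimality gives
$m\int\langle\xi,\theta_x\rangle^2d\sigma\leq1$. Now take $\xi=\theta_y$ and
integrate.
\end{proof}

\subsection{Averaging over free tuples}
Set $\tau=\Delta^{-\omega^{1/3}}$ and $\eta=\Delta^{-\omega^{2/3}}$. In the
list $\Delta,1/\tau,1/\eta,M$, each term eventually exceeds every fixed power
of the preceding one. Constants $C$ may now depend on any parameters that stay
fixed as $M\to\infty$.

Write $a=a'+\eta b$, where $a'$ and $b$ are independent Gaussian vectors with
covariances $1-\eta^2$ and $1$. Set
\[
E'_x=c_x+\langle a',x\rangle,\qquad\phi(t)=\frac{e^{-|t|/\eta}}{2\eta},\qquad
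\rho(t)=\sum_x\phi(t-E'_x).
\]
Then $\int\rho=M$, and $\log\rho$ is Lipschitz with constant $1/\eta$. Define
the probability measure $\sigma_t(x)=\phi(t-E'_x)/\rho(t)$ on $\X$, and the
point process
\[
\Xi_t=\sum_x\delta_{\rho(t)(E_x-t)} .
\]
Given $a'$, choose $e_1,e_2$ independently with density $\rho/M$, and
independently of $b$. Our aim is to show that $(\Xi_{e_1},\Xi_{e_2})$
converges in law to a pair of independent Poisson processes of intensity one.

Call a tuple $\by\in\X^k$ {\it free} if $|y_1\wedge\dots\wedge y_k|\geq\tau$.
In a tuple that is not free, some point is within $1/4$ of the span of the
preceding ones. By \eqref{packing}, there are at most $\Delta^CM^{k-1}$ such
tuples.

The Gram matrix of a free tuple has eigenvalues in $[\tau^3,k\Delta^2]$. Let
$p_{\by}$ be the density of the vector $(\eta\langle b,y_j\rangle)_j$. For
$\bt\in\R^k$ and a function $\chi:\X^k\to[-1,1]$, set
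\[
W_\chi(\bt)=M^{-k}\sum_{\by\text{ free}}\chi(\by)\,
(p_{\by}-\phi^{\otimes k})(\bt-E'_{\by}),
\]
where $E'_{\by}=(E'_{y_1},\dots,E'_{y_k})$.

\begin{lem}\label{flat}
For nonrandom $\chi$ and $\bt$ we have
$\E\,W_\chi(\bt)^2\leq\tau^{-C}\eta$.
\end{lem}
\begin{proof}
Expand the square as a sum over pairs $\by,\by'$. The pairs whose
concatenation is not free contribute at most $\eta^{-C}/M\leq\eta$. For the
other pairs, the density of $(E'_{\by},E'_{\by'})$ is Lipschitz with constant
$\tau^{-C}$. The kernel $p_{\by}-\phi^{\otimes k}$ has integral zero,
$L^1$-norm at most $2$, and first absolute moment at most $C\Delta\eta$. So
each of these terms has expectation at most $\tau^{-C}\eta$ in absolute value.
\end{proof}

For $k\geq2$ and $g,g'\in\R^n$, let $\chi_{g,g'}(\by)$ be the sign of
\[
\langle g,y_1\rangle\langle g,y_2\rangle
\langle g',y_1\rangle\langle g',y_2\rangle .
\]
Let $W$ be the sum of $|W_1|$ and the average of $|W_{\chi_{g,g'}}|$ over
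independent standard Gaussian vectors $g,g'$. For $k=1$ let $W=|W_1|$. By
Lemma \ref{flat}, we have $\E\,W(\bt)\leq\eta^{1/3}$.

With probability tending to one,
\begin{equation}\label{good}
|e_i|\leq\Delta^2,\qquad M\Delta^{-3}\leq\rho(e_i)\leq M\Delta,\qquad
|e_1-e_2|\geq\eta .
\end{equation}
Indeed, the first bound is clear, and it implies the lower bound on $\rho$.
The upper bound follows from
\[
\E\,\rho(e_i)=M^{-1}\sum_{x,y}\E\,(\phi*\phi)(E'_x-E'_y)\leq M+1/\eta ,
\]
and it implies the last bound.

On the event \eqref{good}, the density of $(e_1,e_2)$ given $a'$ is at most
$\Delta^2$. So for each $k$, Markov's inequality shows that
\begin{equation}\label{good2}
W(\bt)\leq\eta^{1/4}\qquad\text{for all }\bt\in\{e_1,e_2\}^k
\end{equation}
fails on this event with probability at most $C\Delta^6\eta^{1/12}$. We may
therefore require \eqref{good2} for all $k$ up to a bound that tends to
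infinity slowly.

Fix any sequence of outcomes $(a',e_1,e_2)$ with these properties, so that
only $b$ is random. It suffices to prove the convergence under this
conditioning.

Take $\bt\in\{e_1,e_2\}^k$ and bounded intervals $I_1,\dots,I_k$. Call $\by$
{\it captured} if $\rho(t_j)(E_{y_j}-t_j)\in I_j$ for all $j$. For a free
tuple, $p_{\by}$ is Lipschitz with constant $\eta^{-C}$. So the tuple is
captured with probability
\[
\bigl(p_{\by}(\bt-E'_{\by})+O(M^{-1/2})\bigr)\prod_j\frac{|I_j|}{\rho(t_j)} .
\]
Summing, we get for every $\chi$
\begin{multline}\label{moment}
\E\sum_{\by\text{ free, captured}}\chi(\by)\\
=\Bigl(\int\chi\,d\sigma_{t_1}\cdots d\sigma_{t_k}
+O\bigl(\Delta^{3k}|W_\chi(\bt)|\bigr)+o(1)\Bigr)\prod_j|I_j| .
\end{multline}
In particular, the expected number of free captured tuples tends to
$\prod_j|I_j|$.

\subsection{Dependent tuples}
We now show that the tuples that are not free do not affect the limit. Fix
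$k\geq2$, $m\geq1$ and $A>0$. Let $\mathcal C$ be the set of $x\in\X$ with
$\rho(e_i)|E_x-e_i|\leq A$ for $i=1$ or $i=2$. By \eqref{good}, these two
windows are disjoint.

The atoms of $\sigma=(\sigma_{e_1}+\sigma_{e_2})/2$ are at most
$\Delta^3/(\eta M)$, so Lemma \ref{forster} applies to $\sigma$. Call a pair
$x\neq y$ {\it close} if $|\langle\theta_x,\theta_y\rangle|>1/(2k)$. If
$j\leq k+1$ points contain no close pair, then the Gram matrix of their
vectors $\theta$ is at least $1/2$. Hence
\begin{equation}\label{wedge}
|y_1\wedge\dots\wedge y_j|\geq(\det P/2)^{j/2}\geq\Delta^{-C},
\end{equation}
and these points form a free tuple.

Let $n_j$ be the number of free $j$-element subsets of $\mathcal C$. Let
$n_j'$ be the number of those that contain a close pair. By \eqref{moment},
each $\E\,n_j$ is bounded.

\begin{lem}\label{close}
For $j\geq2$ we have $\limsup\E\,n_j'\leq C/m$, with $C$ independent of $m$.
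\end{lem}
\begin{proof}
Set
$\chi(\by)=\bigl(\frac2\pi\arcsin\langle\theta_{y_1},\theta_{y_2}\rangle\bigr)^2$.
This function lies between
$\frac4{\pi^2}\langle\theta_{y_1},\theta_{y_2}\rangle^2$ and
$\langle\theta_{y_1},\theta_{y_2}\rangle^2$. It equals the average of
$\chi_{g,g'}$ over independent Gaussian vectors $g,g'$ with covariance $P$.

Since $P\leq1$, the density of such a pair $(g,g')$ is at most
$(\det P)^{-1}$ times the standard Gaussian density. Thus
$|W_\chi|\leq W/\det P\leq\Delta^C\eta^{1/4}$. The integral in \eqref{moment}
is at most $4/m$ by Lemma \ref{forster}. As $\chi\geq(\pi k)^{-2}$ when
$y_1,y_2$ are close, the lemma follows.
\end{proof}

\begin{lem}\label{exchange}
If $n_1>k$, then $n_k\leq(k+1)\bigl(n_{k+1}/(n_1-k)+n_k'\bigr)$.
\end{lem}
\begin{proof}
Note that $n_1=|\mathcal C|$. Consider the pairs $(Y,x)$, where
$Y\subset\mathcal C$ has $k$ elements and no close pair, and
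$x\in\mathcal C\setminus Y$. There are $(n_k-n_k')(n_1-k)$ of them. At most
$(k+1)n_{k+1}$ of them have no close pair in $Y\cup\{x\}$.

For any other pair, let $x$ be close to $y_1\in Y$. Write
$x=\sum_l\xi_ly_l+x^\perp$ with $x^\perp$ orthogonal to $Y$. Since
$|y_1\wedge x|\geq1$, either $|x^\perp|$ or some $|\xi_l|$ with $l\neq1$ is at
least $1/(k\Delta^2)$. In the first case choose any $l\neq1$.

Replace $y_l$ by $x$. This divides the norm of the exterior product by at most
$k\Delta^3$. By \eqref{wedge} the resulting set $Y'$ is free, and it contains
a close pair. The map $(Y,x)\mapsto(Y',y_l)$ is at most $k$-to-one. So there
are at most $kn_k'(n_1-k)$ pairs of this kind, and the lemma follows.
\end{proof}

The numbers $n_j$ do not depend on $m$, and $m$ is arbitrary. So the two
lemmas give
\[
\limsup\E\,(n_k;\ n_1>l)\leq C/(l-k)\qquad\text{for }l>k .
\]
Since $n_k\leq n_1^k$, the variables $n_k$ are uniformly integrable. So are
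the variables $n_1$, because $2n_2=n_1(n_1-1)$.

All pairs of distinct points are free, so $n_2'$ counts all close pairs in
$\mathcal C$. By Lemma \ref{close} and \eqref{wedge}, with probability tending
to one every $k$-element subset of $\mathcal C$ is free.

The pair $(\Xi_{e_1},\Xi_{e_2})$ is tight, since $\E\,n_1$ is bounded. By the
last two paragraphs and \eqref{moment}, all mixed factorial moment measures of
any limit point are Lebesgue measures. These moments characterize a pair of
independent Poisson processes of intensity one. This proves the convergence.

\subsection{Proof of Proposition \ref{core}}
Let $\Xi$ be a Poisson process of intensity one, and let $F$ be a bounded
continuous function of a point configuration. The convergence just proved
gives the first two moments of $M^{-1}\int F(\Xi_t)\rho(t)\,dt$. They show
that this integral tends to $\E\,F(\Xi)$ in probability.

Let $f\geq0$ and $g\geq0$ be continuous functions with compact supports in
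$(0,\infty)^k$ and $\R$ respectively, with $\int g=1$. For an ordered
configuration $(\xi_j)$, set
\[
F=\sum_jg(\xi_j)\,f(\xi_{j+1}-\xi_j,\dots,\xi_{j+k}-\xi_{j+k-1}).
\]
Apply the previous paragraph to $\min(F,l)$, where $l$ is a constant. By
\eqref{good}, we may restrict the integral to those $t$ for which
$\rho(t)\geq M\Delta^{-3}$. For such $t$, a level $E_j$ contributes only if
$|E_j-t|\leq C\Delta^3/M$, and then $\rho(t)=(1+o(1))\rho(E_j)$. Integrating
over $t$ and letting $l\to\infty$, we obtain in probability
\[
\frac1M\sum_jf\bigl(\rho(E_j)\delta_j,\dots,\rho(E_j)\delta_{j+k-1}\bigr)
\geq\int f(s)\,e^{-s_1-\dots-s_k}\,ds-o(1).
\]
The measures on the left have mass at most one, and the measure on the right
has mass one. So these lower bounds imply weak convergence. Dividing each
vector by the sum of its entries gives the proposition. \qed

\section{Corollaries of Theorems \ref{gap}, \ref{crit} and \ref{main}}
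\label{sec cor}
\subsection{Representations of the symmetric group}
In this subsection $B=N^{O(1)}$.

\begin{cor}
In the regular representation of $S_N$, all but $o(N!)$ of the $N!$ points of
$\Sigma$ lie at distance at least $N^{-O(\sqrt N)}$ from all the others. The
eigenvalues of $\sum_ia_iH_i$ are asymptotically Poisson.
\end{cor}
\begin{proof}
By the Robinson-Schensted correspondence, $1-M_\ell/M$ is the probability that
a random permutation has a monotone subsequence longer than $\ell$. This is at
most $2\binom N\ell/\ell!$, which tends to zero for
$\ell=\lceil3\sqrt N\rceil$.
\end{proof}

\begin{cor}
Let $\La=0$, and let the rows and columns of $\nu$ have length at most
$N/\log N$. Then the eigenvalues of $\sum_{i<j}\frac{a_i-a_j}{z_i-z_j}s_{ij}$
in $S^\nu$ are asymptotically Poisson. \qed
\end{cor}

By the same estimate for permutations, this covers almost all irreducible
representations with respect to the Plancherel measure.

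\subsection{Small perturbations}
\begin{cor}
Assume (a) or (b) of Theorem \ref{main}, with $B=N^{O(1)}$. Let $H$ be a
self-adjoint element of the Bethe algebra with $\|H\|=N^{O(1)}$. For every
fixed $\kappa\in(0,1)$, the eigenvalues of $H+M^{\kappa-1}\sum_ia_iH_i$ are
asymptotically Poisson.
\end{cor}
\begin{proof}
Take $H_0=M^{1-\kappa}H$ in Theorem \ref{main}, with $\kappa/2$ for $\kappa$.
\end{proof}

For example, one can take $H=H_1$, or
$H=\sum_iz_iH_i=\sum_iz_i\La_i+\sum_{i<j}s_{ij}$. For $r=2$ these are the
central spin and the pairing Hamiltonians.

\subsection{Other distributions of the coefficients}
\begin{cor}
Let the $a_i$ be independent, with a fixed common density of bounded variation
and a finite first moment. Then Theorem \ref{main} remains true, and so does
Theorem \ref{crit} if $n=M^{o(1)}$.
\end{cor}
\begin{proof}
Let $g$ be an independent standard Gaussian vector. The laws of $a$ and of
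$a+g/(n\log M)$ differ by $O(1/\log M)$ in total variation. Translate $\X$ so
that $0\in\X$, condition on $a$, and include $\langle a,x\rangle$ in $c_x$.
Now apply Theorem \ref{crit} to the set $\X/(n\log M)$.
\end{proof}

In particular, the corollary applies to any superpolynomially large subset of
$\{0,1\}^n$, such as the tours or the spanning trees of a complete graph. It
gives the spacing law predicted in \cite{BM} for typical levels. It makes no
statement about a prescribed energy.

\subsection{Example $N=2$}
Let $z_2-z_1=1$ and $\La=\diag(\mu,-\mu)$ with $\mu\neq0$. In the regular
representation, $\Sigma$ consists of the two points
$\pm\sqrt{\mu^2+1}\,(1,-1)$. For these points the matrix \eqref{T} gives
\[
D(\I y)=\Bigl(1-\frac{2(\mu^2+1)}{y^2+\mu^2}\Bigr)^2
-\frac{4(\mu^2+1)\cos^2y}{(y^2+\mu^2)^2}.
\]
This function equals $1$ at $y=0$ and tends to $1$ at infinity. It is
nonpositive at $y^2=\mu^2+2$, in agreement with Lemma \ref{liouville}.

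\end{document}
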